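# Surface and core ideal glass transitions in fluid films: A layer-resolved landscape theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve a class of energy landscape models for a fluid film of thickness $L$, with the density and fictive temperature of every layer determined self-consistently. The $1/L$ shift of the ideal glass transition in the film's core is set by the smallest excess configurational entropy that remains when layers are peeled away from each wall. The shift therefore obeys a bound that contains only bulk properties and is sharp in both directions. The linear law of Truskett and Ganesan is recovered for mild walls. Stronger walls split off surface transitions and can move the core transition in the direction opposite to the one that law predicts.

---

Glass formers are often used as coatings, membranes and resists, where much of the material lies close to an interface. The glass transition temperature of such films depends on their thickness and on the substrate,$^{1}$ and it varies with depth inside a single film.$^{2}$ Its response to the substrate is also limited. In simulations, a strongly attractive wall acquires a bound layer that shields the rest of the film.$^{3}$

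Thermodynamic theories approach these effects through the ideal glass (IG) transition, at which the configurational entropy vanishes. Using a film-averaged landscape, Truskett and Ganesan$^{4}$ obtained a shift that can be written

$$
\Theta\equiv\frac{T^{IG}-T_b}{T_b}\approx-\frac{S^{ex}_1+S^{ex}_2}{\rho_b\,\Delta c_P\,L}. \tag{1}
$$

Here $T_b$, $\rho_b$ and $\Delta c_P$ are the temperature, density and configurational heat capacity per particle at the bulk transition, and $S_i^{ex}$ is the excess configurational entropy per area at wall $i$. They inferred a model-independent rule: walls that add entropy lower the transition. In their model the shift also grows without limit with the wall attraction.

Later replica calculations gave $1/L$ laws for special boundaries. These include pinned equilibrium particles around high-dimensional hard spheres$^{5,6}$ and a random boundary in a Kac spin glass.$^{7}$ In the latter case the confinement length came out slightly below the point-to-set length.$^{8}$ Each of these calculations assigns one configurational entropy to the whole confined system. Mobile surface layers have been treated separately, by phenomenological and dynamical arguments.$^{9,10}$ To our knowledge, neither the shift for a general wall nor the range of validity of Eq. (1) has been established.

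Here we determine both for landscapes whose correlations have a finite range across the film. The landscape need not be Gaussian, the walls may be unequal and arbitrarily strong, and no profile is assumed for the density or for the order in which layers freeze. We find the exact coefficient of $1/L$, prove a wall-independent bound on it, and construct walls that violate the sign rule. The derivations do not use replicas.

## FLUID FILM MODEL

We set $k_B=1$ and take the thickness of one layer as the unit of length. The film has $L$ layers of area $A$, and the limit $A\to\infty$ is taken first. Layer $j$ has a density $\rho_j$ in a liquid-like range $[\rho_-,\rho_+]$ with $\rho_->0$. It can adopt $\exp(A\sigma_\infty\rho_j)$ amorphous arrangements $x_j$. A *basin* is a choice of arrangement for every layer.

We call a set of consecutive layers a *slab*, and a slab of at most $R$ layers a *window*, where $R\ge2$ is fixed. The free energy of a basin is

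$$
A\sum_j W_j\rho_j+\sum_I\big[A\,u_I(\rho,T)+E_I(x_I)\big], \tag{2}
$$

where $I$ runs over windows. The term $u_I$ contains the mean energy, mean-field attractions and vibrational free energy. The energies $E_I(x_I)$ make the landscape rugged. They are independent for different windows and for different arrangements $x_I$ of a window, and

$$
\big\langle e^{-\beta E_I}\big\rangle=e^{A\Lambda_I(\beta,\rho)},\qquad \beta\ge0. \tag{3}
$$

Both $u_I$ and $\Lambda_I$ are smooth and involve only the densities in $I$. We require $\Lambda_I''>0$ for windows of one or two layers, where primes denote $\beta$ derivatives.

The walls act in two ways. Within a fixed distance of a wall, $u_I$ and $\Lambda_I$ may be changed in any $L$-independent manner. Elsewhere their form depends only on the length of $I$. In addition, the walls exert a potential $W_j=W^{(1)}_j+W^{(2)}_{L+1-j}$ with $\sum_j|W_j^{(i)}|<\infty$, which allows for van der Waals tails. As in Ref. 4, the film is in equilibrium with the bulk liquid at a fixed pressure $P$, whose chemical potential is $\mu(T)$.

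At fixed densities, Eq. (2) is a nonhierarchical generalized random energy model.$^{11,12}$ Uniform chains of this type were studied in Ref. 13. The landscape of Ref. 4 corresponds to a single window that spans the entire film.

## POTENTIAL ENERGY LANDSCAPES OF LAYERED FILMS

The following quantities describe the equilibrium state at any thickness.

(i) *Entropy cost of a window* $D_I$: A window has the energy typical of temperature $t$ with probability $e^{-AD_I+o(A)}$, where

$$
D_I(t)=\big[\beta\Lambda_I'-\Lambda_I\big]_{\beta=1/t}=-\frac{\partial}{\partial t}\big[t\Lambda_I(1/t)\big]\ge0. \tag{4}
$$

This follows from Chebyshev's inequality in the distribution tilted by $e^{-E_I/t}$. The cost decreases with $t$ and vanishes as $t\to\infty$.

(ii) *Fictive temperatures* $\tau_j$: We give each layer a temperature $\tau_j\ge T$, put $\tau_I=\min_{j\in I}\tau_j$, and define

$$
\Phi(\rho,\tau)=\sum_j(\sigma_\infty\tau_j+\mu-W_j)\rho_j+\sum_I\big[\tau_I\Lambda_I(1/\tau_I,\rho)-u_I(\rho,T)\big]. \tag{5}
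$$

Since $t\Lambda_I(1/t)$ is convex and nonincreasing, $\Phi$ is convex in $\tau$. At its minimum over $\tau$, the cost $D_I=D_I(\tau_I)$ of each window is shared among the coldest layers of that window. That is, there are shares $w_{jI}\ge0$, with $\sum_{j\in I}w_{jI}=1$ and $w_{jI}=0$ unless $\tau_j=\tau_I$, such that

$$
s_j\equiv\sigma_\infty\rho_j-\sum_{I\ni j}w_{jI}D_I\ge0,\qquad s_j=0\ \text{ if }\tau_j>T. \tag{6}
$$

We call a layer *frozen* if $\tau_j>T$ and *liquid* if $\tau_j=T$. Because $D_I\to0$ at high temperature, Eq. (6) bounds $\tau_j$ uniformly in $L$. On this bounded range, the one-layer windows make $\Phi$ uniformly convex in $\tau$.

(iii) *Configurational entropy* $S$: For a set of layers $B$,

$$
S(B)\equiv\sum_{j\in B}\sigma_\infty\rho_j-\sum_{I\subset B}D_I=\sum_{j\in B}s_j+\sum_{I\not\subset B}D_I\sum_{j\in I\cap B}w_{jI}. \tag{7}
$$

On average, $e^{AS(B)+o(A)}$ arrangements of $B$ have the equilibrium window energies. The second form shows that $S(B)\ge0$.

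We call a maximal slab of a set a *run*. The entropy is additive over runs. For $t\ge T$, every run of the set $F_t=\{j:\tau_j>t\}$ has $S=0$. Indeed, its layers have $s_j=0$, and any window protruding from it is charged to colder layers outside it.

(iv) *Grand potential* $\Omega$: The equilibrium densities minimize the grand potential, and

$$
-\Omega/A=\max_\rho\ \min_{\tau\ge T}\ \Phi(\rho,\tau). \tag{8}
$$

At fixed $\rho$, this is a form of the solution of Refs. 11 and 12. We derive it for completeness, keeping only the random part of Eq. (2).

For an upper bound on the partition function, number the layers in order of decreasing $\tau_j$ and assign each window to its last layer in this order. Let $Z_j$ be the sum, over $x_j,\dots,x_L$, of the Boltzmann factors of the windows assigned to these layers. The exponents $m_j=T/\tau_j\le1$ increase with $j$. The inequality $(\sum z)^m\le\sum z^m$, independence and Jensen's inequality give

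$$
\tau_j\ln\langle Z_j^{m_j}\rangle\le A\tau_j\Big[\sigma_\infty\rho_j+\sum_{I\to j}\Lambda_I(1/\tau_j)\Big]+\tau_{j+1}\ln\langle Z_{j+1}^{m_{j+1}}\rangle .
$$

Iterating and applying Markov's inequality, we find $(T/A)\ln Z_1\le\sum_j\sigma_\infty\rho_j\tau_j+\sum_I\tau_I\Lambda_I+o(1)$ with probability tending to one.

For a lower bound, take the minimizing $\tau$ and raise every $\tau_I$ slightly, so that $S(B)>0$ for all nonempty $B$. Count the basins in which each $E_I$ lies within $A^{2/3}$ of $-A\Lambda_I'(1/\tau_I)$. Their mean number is $e^{AS_{\rm tot}+o(A)}$, where $S_{\rm tot}=S([1,L])$. Pairs of basins that agree exactly on a nonempty set $B$ contribute at most $e^{-AS(B)+o(A)}$ to the relative variance, so the count concentrates. Removing the small increase of $\tau_I$, we obtain $(T/A)\ln Z_1\ge TS_{\rm tot}+\sum_I\Lambda_I'-o(1)$. The two bounds agree, because $\Lambda_I'=\tau_I(\Lambda_I+D_I)$ and Eq. (6) gives $\sum_I\tau_ID_I=\sum_j\sigma_\infty\rho_j\tau_j-TS_{\rm tot}$.

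(v) *Interfacial entropy* $\gamma$: We make two thermodynamic assumptions.

- The bulk liquid has an IG transition at $T_b$, with $\rho_-<\rho_b<\rho_+$ and $\Delta c_P>0$.
- The fluid is mechanically stable. For $T$ near $T_b$ and all $\tau\ge T$, the Hessian of $\Phi$ in $\rho$ is negative definite, uniformly in $L$.

The equilibrium state is then the unique saddle point of $\Phi$.

Let $D_r$ be the cost of an $r$-layer window at the bulk transition, so that $\sum_rD_r=\sigma_\infty\rho_b$. At that point a slab of $k$ layers has entropy $g_k=\sum_r\min(k,r-1)D_r\ge D_2>0$. For $k\ge R-1$ this equals $2\gamma$, where

$$
\gamma=\tfrac12\sum_r(r-1)D_r\equiv\tfrac12\,\sigma_\infty\rho_b\,\ell. \tag{9}
$$

The bulk length $\ell$ is the mean span of the windows, weighted by their cost.

## IDEAL GLASS TRANSITIONS OF THE FILM

At any thickness, the film is entirely liquid if and only if $S(K)\ge0$ for every slab $K$, with $S$ evaluated in the state $\tau\equiv T$. Necessity follows from Eq. (7). Sufficiency follows from convexity, which gives $\Phi(\rho,\tau)-\Phi(\rho,T)\ge\int_T^\infty S(F_t)\,dt$ with these liquid-state entropies. Freezing thus begins when *some* slab runs out of entropy, and that slab need not be the whole film.

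We now state the results for thick films, which are derived in a later section. As $L\to\infty$ and $T\to T_b$, the profile near each wall converges to a unique *half-space state*. In that state the limits

$$
S_n=\lim_{m\to\infty}S([n+1,m])-\gamma,\qquad S^*=\inf_{n\ge0}S_n \tag{10}
$$

exist. Here $S_0$ is the ordinary surface excess entropy, and $S_n$ is the excess that remains when the first $n$ layers are left out. Our main result consists of the following three relations, in which $S_i^*$ is the value of $S^*$ at wall $i$:

$$
\begin{aligned}
\Theta&=-\frac{S_1^*+S_2^*}{\rho_b\,\Delta c_P\,L}+o(1/L),\\[2pt]
-\gamma&\le S_i^*\le\gamma,\\[2pt]
|\Theta|&\le\frac{\sigma_\infty}{\Delta c_P}\,\frac{\ell}{L}+o(1/L).
\end{aligned} \tag{11}
$$

The shift $\Theta$ refers to the core of the film, in a precise sense. Let $T=T_b(1+x/L)$ and $x^*=-(S_1^*+S_2^*)/(\rho_b\Delta c_P)$. If $x>x^*$, all frozen layers lie within $o(L)$ of the walls. If $x<x^*$, all liquid layers do.

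The first relation replaces Eq. (1). We call a wall *regular* if its half-space state has no frozen layer and $S^*=S_0$. For two regular walls, Eq. (1) is exact to order $1/L$. Any other wall splits the transition. There is then a $\delta>0$ such that one of the following holds for all large $L$, throughout the range $|T-T_b|<\delta$:

- a fixed layer near the wall is frozen;
- the total configurational entropy $S_{\rm tot}$ exceeds $\delta$.

In the first case the onset of freezing stays a finite distance above $T_b$ as $L\to\infty$. In the second, the film keeps a finite entropy down to a finite distance below $T_b$.

The second relation limits the entropy that a wall can exchange with the core. In particular, a wall cannot be regular if a liquid-state calculation gives $|S^{ex}|>\gamma$. The ratio $-S^*/\gamma$ plays the role of the cosine of the contact angle in the Kelvin equation, and its extreme values are analogous to complete wetting and drying.$^{14}$

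The third relation contains no property of the walls, and it has a simple interpretation. A thick slab of bulk liquid whose surroundings are pinned in an equilibrium arrangement pays for all windows that meet it. Near $T_b$ its entropy is $L\rho_b\Delta c_P(T-T_b)/T_b-2\gamma$, which vanishes exactly at the upper limit of $\Theta$. Hence no wall raises the core transition more than a pinned amorphous boundary does, and no wall lowers it by more than that amount. The ordering of lengths found for one boundary in Ref. 7 thus holds, in non-strict form, for every wall in the present class.

We can evaluate $S^*$ explicitly for weak, long-ranged potentials. Add $W_j=\psi(j/\xi)/\xi$ to a given bare wall. Here $\psi$ is bounded and piecewise continuous, has compact support, and changes sign finitely often. Define

$$
c_W=\rho_b^2\,\Delta c_P\,\frac{d\ln T_b}{dP},
$$

and let $\zeta_1,\dots,\zeta_p$ be the values of $c_W\int\psi$ over the zones of constant sign, counted outward from the wall. As $\xi\to\infty$, $S^*$ tends to the result of applying the maps

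$$
S^*\ \mapsto\ \max\{-\gamma,\ \min(\gamma,\ S^*+\zeta_k)\},\qquad k=1,\dots,p, \tag{12}
$$

in turn to its bare value. In the same limit, $S_0$ is at least $\sum_k\zeta_k$ plus a constant that depends only on the bare wall.

Two consequences follow for every landscape with $dT_b/dP\ne0$. First, one zone with $|\zeta_1|\ge2\gamma$ drives $S^*$ to $\pm\gamma$. The constant in the bound of Eq. (11) therefore cannot be improved in either direction.

Second, the sign rule fails for the core. Take $\zeta_1$ large and positive and $\zeta_2=-2\gamma$. For $dT_b/dP>0$, this is a repulsive wall with an attractive outer zone. The excess entropy $S_0$ can be made as large as we please, and yet $S^*\to-\gamma$. Two such walls add configurational entropy to the film while *raising* its core transition by nearly the largest possible amount. The added entropy is held in liquid layers near the walls.

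## IDEAL GLASS TRANSITION OF THE SSMF FLUID FILM

The soft-sphere/mean-field (SSMF) fluid of Ref. 4, with repulsive exponent 12, has the bulk free energy per particle

$$
f=f_0(T)+y_\infty\eta^4+7T\ln\eta-a_b\rho-\frac{(y_\infty-y_m)^2\eta^8}{4\sigma_\infty T}, \tag{13}
$$

where $\eta=\pi\sigma_{SS}^3\rho/6$. To realize it in our class, let the one-layer term $u_{\{j\}}$ be $\rho_j$ times the first four terms of $f$, and let all other $u_I$ vanish. Take Gaussian energies, $\Lambda_I=v_I\beta^2/2$, with

$$
v_{\{j\}}=(1-\kappa)\,v(\rho_j),\qquad v_{\{j,j+1\}}=\frac\kappa2\,[v(\rho_j)+v(\rho_{j+1})],\qquad v(\rho)=\frac{\rho\,(y_\infty-y_m)^2\eta^8}{2\sigma_\infty},
$$

and $0<\kappa<1$. In the two outermost layers, replace $1-\kappa$ by $1-\kappa/2$.

The bulk free energy is then Eq. (13), and $\ell=\kappa$. The Hessian of $\Phi$ is diagonal. Because $v$ is convex and $\tau_I\ge T$, its entries are at most $-\partial^2(\rho f)/\partial\rho^2$. Our stability assumption therefore holds on any closed density range in which the bulk liquid is stable at $T_b$.

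For $W=0$ the liquid is uniform and the wall is regular, with $S^*=0$. Now add potentials of one sign and of total strength $\Psi_i=-\sum_jW_j^{(i)}$. In the long-range limit, Eqs. (11) and (12) give, to order $1/L$,

$$
\Theta=\frac{\rho_b}{L}\,\frac{d\ln T_b}{dP}\sum_{i=1,2}\max\{-\Psi_c,\ \min(\Psi_c,\Psi_i)\},\qquad \Psi_c=\gamma/c_W. \tag{14}
$$

For $|\Psi_i|<\Psi_c$, the slope with respect to wall attraction is that of Ref. 4. Beyond $\Psi_c$ the shift is constant, in qualitative agreement with the shielding seen in simulations.$^{3}$

The bound itself applies to *every* landscape in our class with the bulk free energy (13). Consider the parameters of Ref. 4, namely $\sigma_\infty=0.5368$, $y_\infty=61.73\epsilon$ and $y_m=53.22\epsilon$, at $P=0$. Equation (13) gives $T_b=7.93\,\epsilon\eta^4$ and $a_b\rho_b=268.4\,\epsilon\eta^4$, and a thermal expansion coefficient $\alpha_P=0.200/T_b$. It follows that $\Delta c_P=2\sigma_\infty(1+4T_b\alpha_P)=3.60\,\sigma_\infty$, and so

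$$
|\Theta|\le0.28\,\ell/L+o(1/L).
$$

At the same state point, $\rho_b\,d\ln T_b/dP=4/(3a_b\rho_b)$. The linear law of Ref. 4 then reads $\Theta=\tfrac43\,[\Psi_0/(a_b\rho_b)-\tfrac98]\,\sigma_{SS}/L$, where $\Psi_0$ is the wall attraction. It is compatible with the bound only if $|\Psi_0/(a_b\rho_b)-\tfrac98|\le0.21\,\ell/\sigma_{SS}$. For non-attracting walls, this would require landscape correlations that span more than five particle diameters.

## DERIVATION OF THE THICK-FILM RESULTS

We write $z_j=(\rho_j,\tau_j)$ and $z_b=(\rho_b,T_b)$. The symbols $c$ and $C$ denote positive constants independent of $L$.

(i) *Decay of wall effects*: Consider equilibrium states $z$ and $z'$ of two systems at the same $T$. Suppose that their windows coincide inside a slab $K$. Let $\partial K$ consist of the layers of $K$ within $R$ of an end, omitting an end that lies at a common wall. We claim that

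$$
\sum_{K}|z_j-z_j'|^2\le C\sum_K(W_j-W_j')^2+C\sum_{\partial K}|z_j-z_j'|. \tag{15}
$$

To see this, regard $\Phi$ and $\Phi'$ as functions of the variables in $K$, with all others held at their equilibrium values. Uniform concavity and convexity imply that both $\Phi(\rho,\tau')-\Phi(\rho',\tau)$ and $\Phi'(\rho',\tau)-\Phi'(\rho,\tau')$ are at least $c\sum_K|z_j-z_j'|^2$. Their sum equals

$$
(\Phi-\Phi')(\rho,\tau')-(\Phi-\Phi')(\rho',\tau).
$$

The difference $\Phi-\Phi'$ consists of $-\sum_K(W_j-W'_j)\rho_j$ and Lipschitz functions of the variables in $\partial K$. The Cauchy–Schwarz inequality now gives Eq. (15).

Next let $z'$ be the uniform bulk state at $T$. It is liquid above $T_b$ and frozen below, and the implicit function theorem gives $z'-z_b=O(|T-T_b|)$. It satisfies Eq. (6) with equal shares $1/|I|$. In the convexity inequality for $\Phi'$, each window therefore adds its bulk cost times $\bar\tau_I-\tau_I\ge0$, where $\bar\tau_I$ is the mean of $\tau_j$ over $I$. For a pair, $\bar\tau_I-\tau_I=|\tau_{j+1}-\tau_j|/2$. We may thus add $\sum|\tau_{j+1}-\tau_j|$, taken over the pairs in $K$, to the left side of Eq. (15).

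Taking $K$ to be all the unmodified layers shows that $\sum_j|z_j-z'|^2\le C$. Among the layers at distances between $n/2$ and $n$ from either wall, there are therefore $R$ consecutive ones with $|z_j-z'|\le Cn^{-1/2}$. Using these as the ends of $K$, we obtain

$$
\sum_{n<j<L-n}\big(|z_j-z'|^2+|\tau_{j+1}-\tau_j|\big)\le Cn^{-1/2}+C\sum_{i}\sum_{j>n/2}\big(W_j^{(i)}\big)^2. \tag{16}
$$

Along any sequence with $L\to\infty$ and $T\to T_b$, a subsequence of profiles and shares converges layer by layer. The limit is a saddle point on every slab, obeys Eq. (6), and tends to $z_b$ far from the wall. Applying Eq. (15) to two such limits on $[1,n]$, with $n\to\infty$, shows that their profiles coincide. This defines the half-space state.

(ii) *Entropy of an interior slab*: Let $T-T_b=O(1/L)$. Uniformly over slabs $K$ at distance at least $n$ from both walls,

$$
S(K)=g_{|K|}+c_\tau\sum_K(\tau_j-T)+c_T|K|(T-T_b)+c_W\sum_KW_j+o(1). \tag{17}
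$$

The error vanishes when $L\to\infty$ and then $n\to\infty$. Here $c_\tau>0$ and $c_T=\rho_b\Delta c_P/T_b$. The same formula holds in the half-space, with $T=T_b$.

To prove it, let $\phi(\rho,\tau,T)$ be the bulk value of $\Phi$ per layer, so that $\phi_\tau=\sigma_\infty\rho-\sum_rD_r$. Write

$$
S(K)=\sum_{j\in K}\Big[\sigma_\infty\rho_j-\sum_{I\ni j}\frac{D_I}{|I|}\Big]+\sum_{I\not\subset K}\frac{|I\cap K|}{|I|}D_I .
$$

The last sum is $g_{|K|}+o(1)$. Expand the first sum about $z_b$. Do the same for the sum over $K$ of the conditions $\partial\Phi/\partial\rho_j=0$, which hold because $\rho_j$ is close to $\rho_b$. By Eq. (16), the quadratic terms sum to $o(1)$. So do the errors made in replacing $\tau_I$ by a $\tau_j$ with $j\in I$, and in shifting summation indices. With $X=\sum_K(\rho_j-\rho_b)$ and $Y=\sum_K(\tau_j-T_b)$, we find

$$
\begin{aligned}
S(K)-g_{|K|}&=\phi_{\rho\tau}X+\phi_{\tau\tau}Y+o(1),\\
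0&=\phi_{\rho\rho}X+\phi_{\rho\tau}Y+\phi_{\rho T}|K|(T-T_b)-\sum_KW_j+o(1).
\end{aligned}
$$

Eliminating $X$ gives Eq. (17), with

$$
c_\tau=\phi_{\tau\tau}-\frac{\phi_{\rho\tau}^2}{\phi_{\rho\rho}},\qquad c_T=c_\tau-\frac{\phi_{\rho\tau}\phi_{\rho T}}{\phi_{\rho\rho}},\qquad c_W=\frac{\phi_{\rho\tau}}{\phi_{\rho\rho}}.
$$

We have $c_\tau>0$ because $\phi_{\tau\tau}>0>\phi_{\rho\rho}$. The coefficient $c_T$ is the derivative of the liquid's entropy density $\phi_\tau$ along the isobar, which is $\rho_b\Delta c_P/T_b$. Likewise, $-c_W$ is its derivative with respect to $\mu$ at fixed $T$. The bulk IG locus thus satisfies $c_T\,dT_b=c_W\,dP/\rho_b$, which gives the value of $c_W$ quoted earlier.

We will also cut slabs in two. The windows that straddle a plane far from the walls cost $2\gamma+o(1)$ in total. If both pieces contain at least $R$ layers, it follows that

$$
S([p,q])=S([p,m])+S([m+1,q])-2\gamma+o(1). \tag{18}
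$$

(iii) *Bounds on $S^*$*: In the half-space, Eq. (17) gives $S(K)>0$ for all slabs beyond some layer $n_0$. For $t>T_b$ the set $F_t$ is finite, and its runs have zero entropy, so none of them starts beyond $n_0$. The part of $F_t$ beyond $n_0$, if any, is therefore a single slab $(n_0,q]$. Its entropy differs from that of the run containing it by a bounded amount.

Equation (17) then bounds $\sum_{n_0<j\le q}(\tau_j-T_b)$ independently of $t$. Letting $t\downarrow T_b$, we obtain

$$
\sum_j(\tau_j-T_b)<\infty.
$$

Equations (17) and (18) now show that the limits $S_n$ exist and that $S_n\to\gamma$ as $n\to\infty$. Hence $S^*\le\gamma$. The positivity of $S([n+1,m])$ gives $S^*\ge-\gamma$.

(iv) *The core transition*: Put $T=T_b(1+x/L)$ and $y=\rho_b\Delta c_P\,x$. The third term of Eq. (17) becomes $y|K|/L$, and the fourth is $o(1)$.

We first exclude short runs far from the walls. A frozen run there satisfies

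$$
0=S(K)\ge D_2-|y||K|/L-o(1),
$$

so its length is at least $cL$. A liquid run far from the walls is consequently flanked on each side by at least $R$ frozen layers, and it pays for every window that meets it. Subtracting the protruding windows from Eq. (17) gives

$$
0\le\sum_Ks_j=-2\gamma+y|K|/L+o(1).
$$

Its length is therefore also at least $cL$. It remains only to exclude a run of the wrong type whose length, along a subsequence, is $\theta L+o(L)$ with $\theta>0$.

Passing to a further subsequence, each end of such a run is either *attached*, at a fixed distance from its wall, or *detached*, receding from both walls. If both ends are attached, then $\theta=1$.

Suppose that $x>x^*$ and the run is frozen. Cut it at a large fixed depth near each attached end, and use Eqs. (10), (17) and (18). Dropping the nonnegative $c_\tau$ term, we obtain

$$
0=\lim S(K)\ge y\theta+e_1+e_2,
$$

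where $e_i=S_i^*$ for an attached end and $e_i=\gamma$ for a detached one. In every case $e_1+e_2\ge\theta(S_1^*+S_2^*)$. With two attached ends this is an equality, and with none it follows from $S_i^*\le\gamma$. With only end 1 attached, the difference is $\gamma+(1-\theta)S_1^*-\theta S_2^*\ge0$. Thus $\theta(y+S_1^*+S_2^*)\le0$, which contradicts $x>x^*$.

Suppose next that $x<x^*$ and the run is liquid. Move each attached end to a layer $n_i+1$ with $S_{n_i}\le S_i^*+\varepsilon$, and call the resulting slab $K'$. Let $d$ be the number of detached ends. The $c_\tau$ term vanishes beyond a fixed depth, so

$$
\lim S(K')=y\theta+d\gamma+\sum_{\rm attached}S_{n_i}.
$$

At a detached end, all straddling windows are charged to $K'$. Equation (7) therefore gives $\lim S(K')\ge2d\gamma$. Letting $\varepsilon\to0$, we find $0\le y\theta+e_1'+e_2'$, where $e_i'=S_i^*$ for an attached end and $e_i'=-\gamma$ for a detached one. The same case check gives $e_1'+e_2'\le\theta(S_1^*+S_2^*)$, which contradicts $x<x^*$.

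This proves the first relation of Eq. (11). The third follows from the first two and Eq. (9).

(v) *Surface transitions*: Suppose that $\tau_j>T_b$ for some layer $j$ of the half-space state. The convergence proved in (i) shows that layer $j$ is frozen for all large $L$ and all $T$ close to $T_b$.

Suppose instead that $S_0>S_n$ for some $n$. The difference $S_0-S_n$ equals $\sum_{j\le n}\sigma_\infty\rho_j$ minus the cost of the windows that meet $[1,n]$. It is a continuous function of finitely many $z_j$, so it remains above a positive constant in the film. There it equals $S_{\rm tot}-S([n+1,L])$, which is at most $S_{\rm tot}$.

(vi) *Long-ranged walls*: In the half-space, let $B$ be a finite union of slabs. One of them may be a half-line $j>n$, to which we assign the entropy $S_n$. Define

$$
V(B)=S(B)-c_\tau\sum_{j\in B}(\tau_j-T_b),\qquad Q=c_\tau\sum_j(\tau_j-T_b).
$$

Let $V_0$ and $V_1$ be the infima of $V$ over bounded and unbounded $B$. Then $V_0\ge-Q$ and $V_1\ge S^*-Q$. The sets $F_t$ approach the first bound as $t\downarrow T_b$. Comparing the windows counted on each side, we also have

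$$
S(B\cup F_t)\le S(B)+S(F_t)-S(B\cap F_t)\le S(B).
$$

Unions of $F_t$ with half-lines therefore approach the second bound. Hence $S^*=V_1-V_0$.

Now add the potential $\psi(j/\xi)/\xi$, whose square sums to $O(1/\xi)$. By Eq. (15), the profile changes by $O(\xi^{-1/2})$ in Euclidean norm. On any fixed range of layers, $V$ thus tends to its bare value.

The errors in Eqs. (16) and (17) vanish as $\xi\to\infty$ and then $n\to\infty$. A slab $K$ beyond depth $n$ therefore adds $g_{|K|}+c_W\sum_KW_j+o(1)$ to $V$. Since $g_k\ge D_2$ and $\sum|W_j|$ is bounded, a nearly optimal $B$ contains a bounded number of such slabs. Those shorter than $R$ can be discarded, and each end of the others costs $\gamma$.

Pass to a subsequence, and use Eq. (18) to cut $B$ at a large fixed depth away from its ends. The lower limits of $V_0$ and $V_1$ are then at least the minima of

$$
V^{\rm bare}_{\chi(0)}+c_W\int_0^\infty\psi\,\chi+\gamma\times(\text{number of jumps of }\chi),
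$$

taken over step functions $\chi$ with values in $\{0,1\}$, with $\chi(\infty)=0$ and $\chi(\infty)=1$ respectively. Conversely, each such $\chi$ supplies a trial set, so these minima are the limits.

Let $\Delta$ be the least cost of reaching a given point with $\chi=1$, minus the least cost of reaching it with $\chi=0$. It starts at the bare value of $S^*$. A jump inside a zone of constant sign can be moved to one of the zone's ends without raising the cost. Crossing zone $k$ therefore adds $\zeta_k$ to $\Delta$, and the option of a jump at its far end restricts the result to $[-\gamma,\gamma]$. This is Eq. (12).

Finally, let $B$ consist of all layers. Then $S_0\ge V(B)$, and $V(B)\to V^{\rm bare}(B)+\sum_k\zeta_k$. This is the stated bound on $S_0$.

## CONCLUSIONS

We have obtained the exact $1/L$ shift of the IG transition for mechanically stable random-energy landscapes of finite range, with arbitrary walls and self-consistent density profiles. The shift is governed by the least excess entropy $S^*$, which equals the usual surface excess for regular walls. Its magnitude cannot exceed the value set by the bulk point-to-set length. Entropy that a wall adds or removes beyond this limit stays near the wall, where it produces separate transitions.

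These results are exact for a model that is mean-field in the lateral directions. Lateral fluctuations are expected to round the transitions in real films. We have not treated dynamics, layering instabilities or drying, and Eq. (11) is asymptotic in $L$. The theory does suggest a direct test. Both the point-to-set length and $\Delta c_P$ can be estimated in a bulk simulation, and together they limit the core shift that any substrate should be able to produce.
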